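# Reconstructing quark GPDs from exclusive electroproduction of dijets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the leading-order, leading-power cross section for $ep\to e'jjp$ with massless quarks can be inverted for quark generalized parton distributions (GPDs) without a model. The first harmonic in the azimuth of the recoil proton comes from interference with photon exchange and is linear in the GPDs. With polarized beams it yields $H$, $E$, $\tilde H$ and $\tilde E$ point by point for $|x|<\xi$, separately for the $C$-even flavor sum with weights $e_f^2$ and the valence sum with weights $e_f^3$. Exact data on any interval of the diffractive variable $\beta$ fix these eight functions for all $x$. One lepton charge, one energy and one skewness suffice, and neither jet flavor nor jet charge has to be identified. All twist-two gluon GPDs are retained, and we find exactly which of their integrals are determined. One beam-helicity asymmetry isolates valence exchange at every $x_{\mathbb P}$. For unpolarized measurements of the ZEUS type, we find a combination of the $\cos\phi$ and $\cos2\phi$ terms in which all contributions quadratic in the quark GPDs cancel.

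## I. Introduction

Exclusive dijet electroproduction probes both quark and gluon GPDs [1]. Its leading-order amplitude in collinear factorization was obtained by Braun and Ivanov [2]. Chall, Łuszczak, Schäfer and Szczurek [3] evaluated it in a double distribution model, separated gluon, sea and valence exchanges, and compared the result with ZEUS data [4]. They found that the valence part becomes visible only for $x_{\mathbb P}>0.1$.

The calculation has since been extended. Pang, Sznajder, Szymanowski and Wagner [5] added helicity GPDs, gluon dijets and photon exchange, including its interference with the QCD amplitude for unpolarized beams. They also pointed out that the amplitudes depend on quark GPDs at $x\ne\pm\xi$. The GPD $E$ was studied in [6], and gluon helicity flip in heavy-quark pair production in [7].

These works compute cross sections from given GPDs. To our knowledge, the converse problem has not been solved for dijets. It matters because deeply virtual Compton scattering (DVCS) at one scale is blind to the so-called shadow GPDs [8]. Sensitivity of the dijet amplitude to $x$ does not settle the question. The measured rate is quadratic in the amplitude, and it is summed over flavors, helicities and the two assignments of quark and antiquark to the jets.

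Here we solve the converse problem at the accuracy of [2,3,5], using photon exchange as a reference amplitude. Such references are familiar from DVCS [9] and diffractive pion pair production [10]. Scanning $x$ with an external variable is the idea behind double DVCS [11] and the photoproduction processes of [12]. Our new results are the explicit inversion for untagged jets, the uniqueness statement, the isolation of valence exchange, and a linear relation for the unpolarized cross section.

Sec. II gives the kinematics, amplitudes, cross section and proton spin matrices. Sec. III A contains the inversion, and Sec. III B treats ZEUS-type observables. Sec. IV concludes. The hard amplitudes are derived in the Appendix.

## II. Theoretical Formalism

### A. Kinematics

We use $Q^2,y,\xi,t,z$ and the dijet mass $M$ as in [3], with $\Delta=p'-p$ and $P=(p+p')/2$. A bar on a fraction means $\bar z=1-z$. Define

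$$S=Q^2+M^2,\qquad \beta=Q^2/S,\qquad K=2\xi P^+n_+,\qquad q=q'-\beta K ,$$

so that $K^2=q'^2=0$ and $2q'\cdot K=S$. The jet momenta are

$$p_q=zq'+\bar z\bar\beta K+p_\perp,\qquad p_{\bar q}=\bar zq'+z\bar\beta K-p_\perp,\qquad |\vec p_\perp|=M\sqrt{z\bar z}.$$

The exchanged partons bring in momenta $uK$ and $\bar uK$, with $u=(x+\xi)/2\xi$. The azimuths of $\vec p_\perp$ and $\vec\Delta_\perp$ relative to the lepton plane are $\phi$ and $\chi$.

Throughout, $y,\beta,z,\xi\in(0,1)$ and $\vec\Delta_\perp\ne0$. Quarks are massless, so heavy flavors must be removed from the sample unless $p_\perp\gg m_f$. At fixed beam energies, $y$ and $\xi$, the quantity $S$ is fixed and $\beta$ is scanned by varying $Q^2$. We tie the scale of $\alpha_s$ and of the GPDs to $S$; other choices differ at higher order.

### B. Calculation of amplitudes

Take the polarization vectors $\varepsilon_\pm=(e_x\pm ie_y)/2$ and $\varepsilon_0=2QK/S$. Up to a term proportional to $q$, the current of a lepton of helicity $-\eta/2$ is $(2Q/y)\sum_\lambda w_\lambda\varepsilon_\lambda$, with

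$$w_\eta=1,\qquad w_0=\sqrt{\bar y},\qquad w_{-\eta}=\bar y. \tag{1}$$

For an outgoing quark of helicity $-h/2$, the $\gamma^*q\bar q$ vertex is

$$V_{hh}=Mz\,e^{ih\phi},\qquad V_{h0}=2Q\sqrt{z\bar z},\qquad V_{h,-h}=-M\bar z\,e^{-ih\phi}. \tag{2}$$

All proton matrix elements are $2\times2$ matrices in the final and initial proton spin, with transverse spin referred to the direction of $\vec\Delta_\perp$.

Let $F^f$ and $\tilde F^f$ be the vector and axial quark matrix elements of [1]. We assume they are Hölder continuous in $x$, and set

$$F_h=F^f-h\tilde F^f,\qquad \Phi_h(\beta)=2C_F\int_{-1}^1\frac{dx\,F_h(x)}{u-\beta+i0}, \tag{3}$$

$$b_h=\Phi_h(1),\qquad B_h=\frac{\Phi_h(\beta)-\Phi_h(1)}{\bar\beta}.$$

The quantities $\bar b_h,\bar B_h$ are built in the same way from $\bar F_h(x)=-F_{-h}(-x)$.

The gluon matrix element with open transverse indices is

$$F^{ij}=\sum_{m=\pm}\Big[(F^g+m\tilde F^g)\,\varepsilon_m^i\varepsilon_{-m}^j+2e^{-2im\chi}F^g_{Tm}\,\varepsilon^i_m\varepsilon^j_m\Big], \tag{4}$$

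where $F^g_{T\pm}$ contain the gluon transversity GPDs. It enters only through

$$g_1=\int\frac{du\,F^g}{u\bar u},\quad g_2=\int\frac{du\,F^g}{(u\bar u)^2},\quad \tilde g=\int\frac{du\,(u-\bar u)\tilde F^g}{(u\bar u)^2},\quad \tau_m=\int\frac{du\,F^g_{Tm}}{(u\bar u)^2}. \tag{5}$$

The integrals cover $-1<x<1$, with the prescription $u-i0$, $\bar u-i0$ of [2]. We assume that they exist. They do not depend on $\beta$ or $z$.

Up to a common factor, the amplitude for flavor $f$ is

$$\mathcal M_{fh}=\sum_\lambda w_\lambda V_{h\lambda}\Big\{\mathcal J_{h\lambda}+\sum_{m=\pm}k_{m\lambda}\Big[e^{2im(\phi-\chi)}\tau_m+\kappa\sqrt{z\bar z}\,e^{-im\chi}\big(e_fe^{im\phi}+\rho\sqrt{z\bar z}\big)j_m\Big]\Big\}, \tag{6}$$

where

$$\mathcal J_{h\lambda}=G_\lambda+z\,b_h+\bar z\,\bar b_{-h}+\delta_{\lambda h}\,zB_h+\delta_{\lambda,-h}\,\bar z\bar B_{-h}, \tag{7}$$

$$G_\lambda=\bar\beta g_2-g_1-\tfrac12|\lambda|g_2+\tfrac12\lambda\tilde g,\qquad k_{m\lambda}=\bar\beta-\delta_{\lambda,-m},$$

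$$\kappa=\frac{4N_c\xi\,\alpha_{em}S}{\alpha_sM\,t},\qquad \rho=\frac{e_l\,yQ}{M\sqrt{\bar y}} .$$

Here $e_l=\pm1$ is the lepton charge. The last term of Eq. (6) describes a photon from the proton attaching to the quark line ($e_f$) or to the lepton line ($\rho$). Its matrices are

$$j_\pm=j^x\mp ij^y,\qquad j^i=J^i-\Delta^iJ^+/\Delta^+ , \tag{8}$$

with $J^\mu$ the elastic electromagnetic current and the $x$ axis along $\vec\Delta_\perp$.

For unpolarized GPDs, Eq. (7) reproduces the amplitudes of [2,3]:

$$\mathcal J_{h0}=\mathcal I^g_L+2C_F\mathcal I^q_L,\qquad z\mathcal J_{hh}=z\mathcal I_T^g-2C_F\mathcal I_T^{q_2},\qquad \bar z\mathcal J_{h,-h}=\bar z\mathcal I^g_T+2C_F\mathcal I_T^{q_1}.$$

Two more final states occur at this order: gluon pairs [5], and equal-helicity $q\bar q$ pairs from chiral-odd quark GPDs. Neither interferes with Eq. (6), and in our spin basis their rates do not depend on $\chi$.

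### C. Cross section

For a proton spin density matrix $\varrho$,

$$\frac{2\pi\,d\sigma}{dy\,dQ^2d\vec p_\perp^{\,2}d\vec\Delta_\perp^2dz\,d\phi\,d\chi}=\frac{\alpha_{em}^2\alpha_s^2\;\mathrm{Tr}[\varrho\,\mathcal W]}{32\pi^2N_c(1-\xi^2)\,yQ^2S^4(z\bar z)^3}. \tag{9}$$

Here $\mathcal W=\sum_{f,h}e_f^2\mathcal M_{fh}^\dagger\mathcal M_{fh}$, plus the two incoherent terms just mentioned. Unpolarized, longitudinally polarized and transversely polarized protons together measure the whole Hermitian matrix $\mathcal W$.

For untagged jets, $\mathcal W$ must be averaged over $(z,\phi)\to(\bar z,\phi+\pi)$. This average is understood from now on. Combined with $h\to-h$, the exchange leaves $V_{h\lambda}$ unchanged, swaps $F_h\leftrightarrow\bar F_h$ in Eq. (7), and reverses the sign of $e_fe^{im\phi}$. The $\rho$ term therefore interferes only with $C$-even exchange, and the $e_f$ term only with $C$-odd exchange. The corresponding quark distributions are

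$$\mathcal F^+_h=\tfrac12\sum_fe_f^2\,(F_h+\bar F_h),\qquad \mathcal F^-_h=\tfrac12\sum_fe_f^3\,(F_h-\bar F_h). \tag{10}$$

We write $\mathcal F_h^\pm=\mathcal F^\pm-h\tilde{\mathcal F}^\pm$. The matrix $\mathcal F^+$ is odd in $x$, and $\tilde{\mathcal F}^+$ is even.

A superscript $C=\pm$ marks quantities built from $\mathcal F_h^C$. With $e_\Sigma=\sum_fe_f^2$, $G^+_\lambda=e_\Sigma G_\lambda$ and $G^-_\lambda=0$, we have

$$\mathcal J^C_{h\lambda}=G^C_\lambda+z\,b^C_h+C\bar z\,b^C_{-h}+\delta_{\lambda h}\,zB^C_h+C\delta_{\lambda,-h}\,\bar zB^C_{-h}. \tag{11}$$

The squared QCD amplitude and the squared photon amplitude contain only even harmonics of $\chi$. The observable

$$\mathcal N=\int_0^{2\pi}\frac{d\chi}{2\pi}\,e^{-i\chi}\,\mathcal W$$

is thus pure interference. Eq. (6) gives

$$\mathcal N=\kappa\sqrt{z\bar z}\sum_{h\lambda\lambda'}w_\lambda w_{\lambda'}V_{h\lambda}V^*_{h\lambda'}\Big\{e^{-i\phi}\mathcal Z^-_{h\lambda\lambda'}+\rho\sqrt{z\bar z}\Big[\mathcal Z^+_{h\lambda\lambda'}+e^{-2i\phi}\sum_mk_{m\lambda}k_{m\lambda'}\Gamma_m\Big]\Big\}, \tag{12}$$

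where

$$\mathcal Z^C_{h\lambda\lambda'}=k_{+,\lambda'}\,j_+^\dagger\mathcal J^C_{h\lambda}+k_{-,\lambda}\,\mathcal J^{C\dagger}_{h\lambda'}\,j_-,\qquad \Gamma_+=e_\Sigma\tau_+^\dagger j_+,\qquad \Gamma_-=e_\Sigma j_-^\dagger\tau_- .$$

### D. Proton spin matrices

Let $D=(1+\xi)|\vec\Delta_\perp|$, so that $-t=(D^2+4\xi^2m_N^2)/(1-\xi^2)$, and let $\iota=-i\sigma_2$. In the light-cone helicity basis [1],

$$F=\frac{(1-\xi^2)H+\big(\frac{D}{2m_N}\iota-\xi^2\big)E}{\sqrt{1-\xi^2}},\qquad \tilde F=\frac{(1-\xi^2)\sigma_3\tilde H+\big(\frac{\xi D}{2m_N}\sigma_1-\xi^2\sigma_3\big)\tilde E}{\sqrt{1-\xi^2}}. \tag{13}$$

Hence $F_h$ is a real matrix, and knowing it is equivalent to knowing $H,E,\tilde H,\tilde E$.

The vector $j^i$ is invariant under transverse boosts, so we may evaluate it at $\vec P_\perp=0$. There the proton bilinears of $1,\gamma^+,\gamma^x,\gamma^y$ equal $(1-\xi^2)^{-1/2}$ times

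$$2m_N-D\iota,\qquad 2P^+(1-\xi^2),\qquad \xi(D+2m_N\iota),\qquad i(D\sigma_3+2\xi m_N\sigma_1).$$

The electromagnetic vertex is $G_M\gamma^\mu-F_2P^\mu/m_N$, with $G_M=F_1+F_2$. It follows that

$$\sqrt{1-\xi^2}\;j_\pm=\frac{DF_1}{\xi}+\Big(2\xi m_NG_M+\frac{D^2F_2}{2\xi m_N}\Big)\iota\pm G_M(D\sigma_3+2\xi m_N\sigma_1). \tag{14}$$

Thus $j_\pm=r_0R\pm r_1\Sigma$, where $R$ is a rotation, $\Sigma$ is a reflection, $r_0>0$, and

$$r_1=\sqrt{-t}\,G_M,\qquad r_0^2-r_1^2=\frac{D^2}{\xi^2}\Big(F_1^2-\frac{t}{4m_N^2}F_2^2\Big)>0 .$$

The inequality requires only that $F_1$ and $F_2$ do not both vanish.

Since $R^T\Sigma$ is again a reflection, real rotations of the initial and final spin bases bring the matrices to the form

$$j_\pm=r_0\pm r_1\sigma_3 . \tag{15}$$

We use this basis below. In it $j_\pm$ are positive and diagonal, with entries $j_{\pm a}$, and the GPD matrices remain real.

## III. Results and discussions

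### A. Results for polarized beams

Fix $y,\xi,t,S$ and the lepton charge. By the *data at $\beta$* we mean $\mathcal N(\phi)$ for both lepton helicities and for two distinct values of $z$ in $(\frac12,1)$. Our main result has two parts.

**(i) Pointwise inversion.** Let $x=\xi(2\beta-1)$, with $x\neq0,\pm\xi r_1/r_0$. The data at $\beta$ determine $\mathcal F^-_h(x)$. The data at $\beta$ and $1-\beta$ determine $\mathcal F^+_h(x)$. The solution is given by Eqs. (21) and (22).

**(ii) Uniqueness.** Two sets of twist-two GPDs give the same data on a nonempty open interval of $\beta$ if and only if they have the same $\mathcal F_h^\pm(x)$ for all $x\in[-1,1]$ and the same $g_1,g_2,\tilde g,\tau_\pm$.

To prove this, we first determine the $z$ dependence of Eq. (12). The product $V_{h\lambda}V^*_{h\lambda'}$ is quadratic in $z$ when $\lambda-\lambda'$ is even. It is $\sqrt{z\bar z}$ times a linear function when $\lambda-\lambda'$ is odd. The matrices $\mathcal Z^C$ are linear in $z$. Symmetry under jet exchange then gives

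$$\mathcal N=\kappa M^2\sum_{n=-4}^{2}e^{in\phi}\,\omega_n\,(c_n+d_nz\bar z),\qquad \omega_n=\begin{cases}(z-\bar z)\sqrt{z\bar z},&n\text{ odd},\\ z\bar z,&n\text{ even}.\end{cases} \tag{16}$$

Two values of $z$ therefore fix all the matrices $c_n,d_n$. No measurement near the end points is needed, although it is convenient to compute the $c_n$ by setting $z=1$.

Introduce

$$T^C_h=G^C_h+b^C_h+B^C_h,\qquad L^C_h=G^C_0+b^C_h ,$$

which are the values of $\mathcal J^C_{hh}$ and $\mathcal J^C_{h0}$ at $z=1$. Suppressing $C$, the values of $\mathcal Z_{h\lambda\lambda'}$ that we need at $z=1$ are

$$\begin{aligned}
Z_+&=\bar\beta j_+T_+-\beta T_+^\dagger j_-,&\qquad Z_-&=\bar\beta T_-^\dagger j_--\beta j_+T_-,\\
Y_+&=\bar\beta j_+T_+-\beta L_+^\dagger j_-,& Y_-&=\bar\beta T_-^\dagger j_--\beta j_+L_-,\\
X_+&=\bar\beta\,(j_+L_++T_+^\dagger j_-),& X_-&=\bar\beta\,(j_+T_-+L_-^\dagger j_-).
\end{aligned}\tag{17}$$

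The subscript is $h$. In each entry $\lambda,\lambda'\in\{0,h\}$, and the three rows have $\lambda=\lambda'=h$, $\lambda-\lambda'=1$ and $\lambda-\lambda'=-1$.

Put $\nu=2\sqrt{\bar y}\,Q/M$ and $U_h=T^-_h+L^-_{-h}$. Eq. (11) gives $\sum_h\mathcal J^-_{h\lambda}=(z-\bar z)U_\lambda$ for $\lambda=\pm$. Collecting harmonics in Eq. (12), we find

$$\begin{aligned}
c_{-1}&=\sum_hw_h^2Z_h^-,\\
d_{-4}&=2\rho\bar y\beta\bar\beta\,(\Gamma_++\Gamma_-),\\
d_{-3}&=\nu\rho\bar\beta\sum_hw_h(\bar\beta\Gamma_h-\beta\Gamma_{-h})-\bar y\bar\beta\,(j_+U_-+U_+^\dagger j_-),\\
c_{-2}&=\nu\sum_hw_hX_h^-+\rho\sum_hw_h^2(\bar\beta^2\Gamma_h+\beta^2\Gamma_{-h}),\\
c_0&=\nu\sum_hw_hY^-_h+\rho\sum_hw_h^2Z_h^+,\\
d_1&=\nu\rho\sum_hw_hY^+_h+\bar y\beta\,(j_+U_++U_-^\dagger j_-).
\end{aligned}\tag{18}$$

Reversing the lepton helicity exchanges $(w_+,w_-)=(1,\bar y)$ and $(\bar y,1)$. A known sum with weights $w_h$ or $w_h^2$ can therefore be split into its two terms, the determinants being $1-\bar y^2$ and $1-\bar y^4$. The system (18) is then triangular, and we solve it in five steps.

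1. The coefficient $c_{-1}$ gives $Z^-_\pm$. Combining the first equation of (17) with its adjoint, we obtain
$$(T_+)_{ab}=\frac{\bar\beta j_{+b}(Z_+)_{ab}+\beta j_{-b}(Z_+)^*_{ba}}{\bar\beta^2j_{+a}j_{+b}-\beta^2j_{-a}j_{-b}}. \tag{19}$$
The same formula gives $T_-$ after $Z_+\to Z_-^\dagger$ and $j_+\leftrightarrow j_-$. By Eq. (15), the denominators vanish only at $2\beta-1=0,\pm r_1/r_0$. This fixes $T_h^-$.

2. The coefficient $d_{-4}$ gives $\Gamma_++\Gamma_-$. The difference of $d_{-3}$ between $\eta=+$ and $\eta=-$ is $\nu\rho\bar\beta y(\Gamma_+-\Gamma_-)$. This fixes $\Gamma_\pm$, and hence $\tau_\pm$.

3. Now $c_{-2}$ gives $X_h^-$. Since $j_\pm$ are invertible, this fixes $L_h^-$, and with it $Y_h^-$ and $U_h$.

4. Next $c_0$ gives $Z_h^+$, and Eq. (19) fixes $T_h^+$.

5. Finally $d_1$ gives $Y_h^+$, which fixes $L_h^+$.

To pass to the GPDs, form

$$\Theta^C_h\equiv\bar\beta T^C_h+\beta L^C_h=\Phi^C_h(\beta)+\delta_{C+}\,e_\Sigma\Big[\tfrac12\bar\beta(g_2+h\tilde g)-g_1\Big]. \tag{20}$$

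The GPD matrices are real, so entry by entry $\mathrm{Im}\,\Phi_h^C=-4\pi C_F\xi\,\mathcal F^C_h(x)$ at $x=\xi(2\beta-1)$. For valence exchange this gives

$$\boxed{\;\mathcal F_h^-(x)=-\frac{\mathrm{Im}\,\Theta^-_h(\beta)}{4\pi C_F\xi}\;}\tag{21}$$

For $C=+$, write $\Theta_h^+=\Theta-h\tilde\Theta$, $\Phi^+_h=\Phi-h\tilde\Phi$ and $L=\frac12(L_+^++L_-^+)$. Then

$$\Psi\equiv\Theta-\tfrac12L=\Phi(\beta)-\tfrac12\big[\Phi(1)+e_\Sigma g_1\big],\qquad \tilde\Theta=\tilde\Phi(\beta)-\tfrac12e_\Sigma\bar\beta\tilde g .$$

The replacement $\beta\to\bar\beta$ reverses $x$. Because $\mathcal F^+$ is odd and $\tilde{\mathcal F}^+$ is even, the unknown constants can be eliminated:

$$\boxed{\;\mathcal F^+(x)=-\frac{\mathrm{Im}\,[\Psi(\beta)-\Psi(\bar\beta)]}{8\pi C_F\xi},\qquad \tilde{\mathcal F}^+(x)=-\frac{\mathrm{Im}\,[\beta\tilde\Theta(\beta)-\bar\beta\tilde\Theta(\bar\beta)]}{4\pi C_F\,x}\;}\tag{22}$$

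This proves (i). The three excluded values of $x$ follow by continuity.

For (ii), suppose two sets of GPDs give the same data on an interval, which we shrink to avoid the excluded points. Steps 1–5 show that $\tau_\pm$ and $\Theta_h^C$ agree there.

By Eqs. (3) and (20), the difference of the two functions $\Theta_h^C$ is a Cauchy transform plus a linear polynomial. It is holomorphic for $\mathrm{Im}\,\beta<0$. By Hölder continuity it extends continuously to the interval, where it vanishes. The Schwarz reflection principle and the identity theorem then make it vanish in the whole half-plane.

The Cauchy transform tends to zero at infinity, so the polynomial vanishes separately. Using both values of $h$, we conclude that $g_1,g_2,\tilde g$ agree. The Cauchy transforms then agree as well, and their imaginary parts on the real axis give equality of $\mathcal F_h^C(x)$ for every $x$. Conversely, Eq. (12) depends on the GPDs only through the quantities listed in (ii). This completes the proof.

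The flavor sum $\mathcal F^+_h$ is the one that enters DVCS at leading order. Hence no nonzero shadow GPD in this combination is invisible in dijet production. For gluons, by contrast, the amplitude (6) contains nothing beyond the integrals (5).

Step 1 has a simple form for an unpolarized proton. Eqs. (13) and (14) give

$$\mathrm{Tr}\,(j_m^\dagger F_h)=\frac{2D}{\xi}\Big[F_1H-\frac{t}{4m_N^2}F_2E-mh\,\xi G_M\tilde H\Big].$$

This depends on $m$ and $h$ only through their product. The part of $\mathrm{Tr}\,c_{-1}$ that is even in $\eta$ is therefore real, and the odd part equals

$$i\eta\,y(2-y)\,\mathrm{Im\,Tr}\,\big[(\bar\beta j_++\beta j_-)T^-_+\big].$$

Using $\bar\beta T_+^-=\Phi^-_+(\beta)-\beta\Phi^-_+(1)$, we find that the $\sin(\chi-\phi)$ term of $\frac12\mathrm{Tr}\,\mathcal W$ is

$$8\pi C_F\kappa SD\,\eta\,y(2-y)\,(z-\bar z)\sqrt{z\bar z}\;\sin(\chi-\phi)\,\big[\mathcal C+z\bar z\,\mathcal C'\big], \tag{23}$$

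where $\mathcal C'$ does not depend on $z$ and

$$\mathcal C=F_1\,\delta H-\frac{t}{4m_N^2}F_2\,\delta E+xG_M\,\delta\tilde H .$$

Here $\delta H=H^-(x)-\beta H^-(\xi)$, with $H^-(x)=\frac12\sum_fe_f^3[H^f(x)+H^f(-x)]$. The quantities $\delta E$ and $\delta\tilde H$ are formed in the same way from the corresponding components of $\mathcal F_h^-$.

Gluons and the $C$-even sea do not enter $\mathcal C$ at any $x_{\mathbb P}$. In the distributions of [3], the valence part has to compete with these exchanges. Here it is selected by the angular and $z$ dependence, and it enters linearly.

### B. Results for ZEUS-type observables

ZEUS measured unpolarized distributions integrated over $\chi$ [4], where the photon interference drops out. A linear relation survives, with the gluon amplitude as the reference. We assume that the known squared photon amplitude has been subtracted.

Let $\Omega_{LT}$ and $\Omega_{TT}$ be the $\cos\phi$ and $\cos2\phi$ structure functions of [3], summed over flavors with weight $e_f^2$. Write $\langle A,B\rangle=\frac12\mathrm{Re\,Tr}\,A^\dagger B$. For untagged jets,

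$$\Omega_{LT}=2z\bar z\,Q|\vec p_\perp|(1-2z)(R_1+R_1'z\bar z),\qquad \Omega_{TT}=z\bar z\,\vec p_\perp^{\,2}(R_2+R_2'z\bar z), \tag{24}$$

with coefficients independent of $z$. For arbitrary twist-two GPDs they satisfy

$$\boxed{\;R_1-R_2=\frac14\sum_h\big\langle g_2+h\tilde g,\;T_h^+\big\rangle+\frac{e_\Sigma\bar\beta}{2}\sum_m\langle\tau_m,\tau_m\rangle\;}\tag{25}$$

The right-hand side contains no valence distribution and no term quadratic in the quark GPDs.

To derive this, square Eq. (6). For one flavor, the $\mathcal J$ terms give

$$\Omega_{LT}=-z\bar zQ|\vec p_\perp|\sum_h\big[z\langle\mathcal J_{h0},\mathcal J_{hh}\rangle-\bar z\langle\mathcal J_{h0},\mathcal J_{h,-h}\rangle\big],$$

$$\Omega_{TT}=\tfrac12z\bar z\,\vec p_\perp^{\,2}\sum_h\langle\mathcal J_{h,-h},\mathcal J_{hh}\rangle .$$

The sums are cubic and quadratic in $z$. Jet exchange keeps the odd part of the first and the even part of the second, which yields Eq. (24).

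At $z=1$, Eq. (7) gives $\mathcal J_{h0}-\mathcal J_{h,-h}=\frac12(g_2+h\tilde g)$. This difference is the same for every flavor and is unchanged by $F_h\leftrightarrow\bar F_h$. It therefore factors out of the flavor sum and the jet average, and produces the first term of Eq. (25).

Gluon transversity adds $\frac12e_\Sigma\sum_{h,m}(k_{m0}-k_{m,-h})k_{mh}\langle\tau_m,\tau_m\rangle$, which is the second term. Chiral-odd quark GPDs give no $\phi$ dependence (see the Appendix). For gluon pairs, Eqs. (32) and (35) of [5] show that the $\cos\phi$ part of the squared amplitude varies as $(z-\bar z)/\sqrt{z\bar z}$, while the $\cos2\phi$ part does not depend on $z$. Since $\Omega$ is proportional to $(z\bar z)^3$ times the squared amplitude, gluon pairs change only $R_1'$ and $R_2'$. This proves Eq. (25).

With only the GPDs $H$ retained, Eq. (25) reads, in terms of the form factors of [3],

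$$R_1-R_2=(1-\xi^2)\sum_fe_f^2\,\mathrm{Re}\Big\{\big(f_g^{(1)}+f_g^{(2)}\big)^*\Big[(1-2\beta)f_g^{(2)}-2\beta f_g^{(1)}+\frac{C_F}{\bar\beta}\big(f_q^{(3)}+f_q^{(4)}-\beta f_q^{(1)}-\beta f_q^{(2)}\big)\Big]\Big\}.$$

At fixed $\xi$, $t$ and scale, pure gluon exchange makes $R_1-R_2$ linear in $\beta$. At this order, any curvature is thus due to quark exchange. To retain $R_1$ in an analysis, $\phi$ should be assigned to the jet with the larger $z$.

## IV. Conclusions

We have inverted the leading-order dijet cross section for eight quark distributions: the $C$-even and valence flavor sums of $H,E,\tilde H,\tilde E$. The inversion needs no GPD model, no jet tagging and no recoil polarimetry. Eq. (23) isolates valence exchange at any $x_{\mathbb P}$, and Eq. (25) gives a relation linear in the quark GPDs for unpolarized data.

These statements are exact for the leading-power, leading-order cross section, with collinear factorization assumed as in [2,3,5]. We have not studied experimental feasibility, and three limitations should be kept in mind.

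First, the inversion is algebraic only for $|x|<\xi$. Uniqueness for $|x|>\xi$ rests on analytic continuation and does not imply stability against errors.

Second, we have omitted higher orders in $\alpha_s$ and electromagnetic terms without the photon pole.

Third, twist-three QCD amplitudes also contribute to $\mathcal N$. Their relative size is parametrically $\alpha_s\Lambda^2/(\alpha_{em}\vec p_\perp^{\,2})$, where $\Lambda$ is a hadronic scale. This vanishes at large $p_\perp$, but it need not be small in practice, particularly next to the valence signal at small $x_{\mathbb P}$. The background cancels in the difference between positron and electron beams. That difference keeps exactly the $\rho$ terms of Eq. (18), so steps 2, 4 and 5 and Eq. (22) apply to it directly. An extraction of the valence distributions would require control of the twist-three terms.

## Appendix: Hard amplitudes

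We denote by $\mathcal A$ the $\gamma^*p$ amplitude with the photon vertex factor $-iee_f$ removed. The braces in Eq. (6) are normalized by

$$\mathcal A_{h\lambda}=-\frac{4\pi\alpha_s}{4N_c\xi\,\mathcal D}\,V_{h\lambda}\,\{\cdots\},\qquad \mathcal D=z\bar zS. \tag{A1}$$

For a transverse vector we write $v_\pm=v_x\pm iv_y$. Choose spinors with $\langle q'K\rangle=[Kq']=\sqrt S$, such that $\varepsilon_+=|K\rangle[q'|/\sqrt S$ and $\varepsilon_-=|q'\rangle[K|/\sqrt S$. For $h=+$,

$$\langle p_q|=\sqrt z\,\langle q'|+\sqrt{\bar z\bar\beta}\,e^{-i\phi}\langle K|,\qquad |p_{\bar q}]=\sqrt{\bar z}\,|q']-\sqrt{z\bar\beta}\,e^{i\phi}|K].$$

These spinors give Eq. (2) and

$$\langle p_q|K\varepsilon_\lambda q'|p_{\bar q}]=-S\,\delta_{\lambda h}V_{h\lambda}. \tag{A2}$$

The case $h=-$ follows by reflection in the lepton plane.

### 1. Gluons and photons

For a color-singlet gluon pair the three-gluon vertex drops out. In the gauge $A^+=0$, the hard part is then that of an abelian transverse plane wave $\vec A$, which depends on position $r$ only through $\theta=K\cdot r$. We absorb the coupling into $\vec A$. By the Volkov solution of the Dirac equation [13], the hard part is the coefficient of $e^{-i\theta}$ in

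$$V_{h\lambda}(\vec p_\perp-\vec A)\,\exp\Big[\frac i{\mathcal D}\int^\theta d\theta'\,\big(\vec A^2-2\vec p_\perp\cdot\vec A\big)\Big]. \tag{A3}$$

At fixed $z$, the vertex $V_{h0}$ is constant and $V_{h\pm}\propto p_\pm$.

For $\vec A=\vec e_1e^{-iu\theta}+\vec e_2e^{-i\bar u\theta}$, the term bilinear in $\vec e_1,\vec e_2$ is

$$\mathcal H(e_1,e_2)=\Big[\frac{4(\vec p_\perp\cdot\vec e_1)(\vec p_\perp\cdot\vec e_2)}{u\bar u\mathcal D^2}-\frac{2\vec e_1\cdot\vec e_2}{\mathcal D}-\frac{2\vec p_\perp\cdot\vec e_2}{\bar u\mathcal D}\,\vec e_1\cdot\partial_p-\frac{2\vec p_\perp\cdot\vec e_1}{u\mathcal D}\,\vec e_2\cdot\partial_p\Big]V_{h\lambda}.$$

Using $2\vec p_\perp\cdot\vec\varepsilon_m=p_m$ and $\vec\varepsilon_m\cdot\partial_p=\partial/\partial p_{-m}$, we find

$$\mathcal H(\varepsilon_m,\varepsilon_{-m})=\frac{V_{h\lambda}}{\mathcal D}\Big[\frac{\bar\beta}{u\bar u}-1-\frac{\delta_{\lambda,-m}}{\bar u}-\frac{\delta_{\lambda m}}u\Big],\qquad \mathcal H(\varepsilon_m,\varepsilon_m)=\frac{V_{h\lambda}\,k_{m\lambda}\,e^{2im\phi}}{u\bar u\,\mathcal D}.$$

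The color factor is $1/2N_c$ and the Bose factor is $1/2$. Converting field strengths to potentials gives $-1/(4\xi^2u\bar u)$. With $dx=2\xi\,du$,

$$\mathcal A=-\frac{4\pi\alpha_s}{8N_c\xi}\int\frac{du}{u\bar u}\,F^{ij}\mathcal H^{ij}.$$

Inserting Eq. (4) yields the $G_\lambda$ and $\tau_m$ terms.

The photon field of the proton is $eJ^\mu/(-t)$. In the same gauge its transverse part is $\sum_ma_m\varepsilon_m$, with $a_m=e\,e^{-im\chi}j_m/(-t)$. Its minus component is power suppressed. The linear term of Eq. (A3) gives

$$\mathcal A=\frac{ee_f}{|\vec p_\perp|}\sum_ma_m\,e^{im\phi}k_{m\lambda}V_{h\lambda}, \tag{A4}$$

which is the $e_f$ term of Eq. (6).

For attachment to the lepton, write the lepton current as a function of its transverse momentum:

$$\frac2y\Big[\sqrt{\bar y}\,q'+\frac{y^2l_+l_-}{\sqrt{\bar y}\,S}K+\frac y{\sqrt{\bar y}}\sum_{\lambda=\pm}w_\lambda l_{-\lambda}\varepsilon_\lambda\Big].$$

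The physical point is $l_\pm=l_\perp=Q\sqrt{\bar y}/y$. The analogue of Eq. (A3) has $y^2/(\bar yS)$ in place of $1/\mathcal D$. Its linear term acts on the current as

$$\frac{ee_la_m}{l_\perp}\Big(\beta-l_{-m}\frac{\partial}{\partial l_{-m}}\Big).$$

Conservation of the quark current allows the replacement $q'\to-\bar\beta K$. The operator in parentheses then turns the lepton current into $-(2Q/y)\sum_\lambda k_{m\lambda}w_\lambda\varepsilon_\lambda$.

The hard photon propagator is now $1/M^2$ instead of $-1/Q^2$. The result is therefore Eq. (A4) with

$$e_fe^{im\phi}\ \to\ e_l\frac{Q^2|\vec p_\perp|}{M^2l_\perp}=\rho\sqrt{z\bar z}.$$

That the two attachments share a common factor is an instance of the known factorization of massless bremsstrahlung amplitudes [14].

### 2. Quarks

We write $\hat a=\gamma\cdot a$. The two diagrams with the photon on the quark line give

$$\mathcal A=\frac{4\pi\alpha_sC_F}{2N_c}\int du\,F_h\,\langle p_q|\Big[\frac{\hat\varepsilon_\lambda(\hat K-\hat p_{\bar q})\gamma^\mu}{-\bar zS}+\frac{\gamma^\mu(\hat q+u\hat K)\hat\varepsilon_\lambda}{(u-\beta+i0)S}\Big]\frac{\hat K\gamma_\mu}{-(\bar u-i0)\bar zS}|p_{\bar q}].$$

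We apply $\gamma^\mu\hat K\gamma_\mu=-2\hat K$, $\gamma^\mu\hat a\hat\varepsilon\hat K\gamma_\mu=-2\hat K\hat\varepsilon\hat a$ and Eq. (A2). The spinor product becomes

$$\frac{2zV_{h\lambda}}{\mathcal D\,(\bar u-i0)}\Big[1-\frac{\delta_{\lambda h}}{u-\beta+i0}\Big].$$

In the normalization (A1), partial fractions turn this into $zb_h+\delta_{\lambda h}zB_h$. Charge conjugation, which sends $z\to\bar z$, $h\to-h$ and $F\to\bar F$, gives the other two diagrams and completes Eq. (7).

For chiral-odd GPDs the projector $\hat K$ is replaced by $\hat K\hat\varepsilon_m$. The two values of $m$ lead to the two distinct equal-helicity final states. Diagrams with the photon on an outgoing line vanish, because $\gamma^\mu\hat K\hat\varepsilon_m\gamma_\mu=0$. In the remaining diagrams $\hat\varepsilon_\lambda$ stands next to $\hat K\hat\varepsilon_m$. Since $\hat K^2=\hat\varepsilon_m^2=0$, only $\lambda=-m$ survives. Each final state is thus produced by a single photon helicity, and its rate depends on neither $\phi$ nor $\chi$.
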